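\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\setminus}
\newcommand{\RG}{R\Gamma}
\newcommand{\hH}{\widehat H}
\newcommand{\pD}{{}^p\!D}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rHd}{rHd}
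\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Vanishing cycles of arbitrary pencils]{Variation along the axis and vanishing cycles of arbitrary pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Second Lefschetz Theorem for pencils of hypersurfaces with arbitrary singularities, on or off the axis, by means of variation maps relative to the axis. For every pencil through a transversal ample section we determine the subgroup which these maps generate. On a nonsingular variety it is the whole group of vanishing cycles, under a bound on the singular locus which is sharp in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which vanishing cycles of a pencil of hypersurfaces can be recovered from its monodromy, when the singularities of the pencil are neither isolated nor disjoint from the axis.

We begin with the classical situation. Let $X$ be a projective manifold of dimension $n$, let $X_c$ be a nonsingular hyperplane section, and put
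\begin{equation}\label{eq:K}
K_q:=\ker\bigl(H_q(X_c)\to H_q(X)\bigr),
\end{equation}
with integer coefficients. Then $K_q=0$ for $q<n-1$, and $K_{n-1}$ is generated by the vanishing spheres of a generic pencil through $X_c$, see \cite{AF,La}. Ch\'eniot \cite{Ch} extended this to generic pencils on nonsingular quasi-projective varieties, with images of variation maps in place of spheres. Hamm \cite[Theorem 1.5.4]{Ha} recently gave a new proof, again for a transversal axis, which allows singular varieties of rectified homological depth $\ge n$ without point strata.

For nongeneric pencils, the most general result that we know is due to Tib\u ar \cite[Theorem 3.2]{Ti}, see also \cite[Theorem 10.2.3]{Ti-book}. It concerns a pencil with axis $A$ and with {\em isolated} singularities on a difference $X=Y\m V$ of compact complex spaces. Let $X^*_{a}$ be the regular part of an atypical member, viewed inside $X_c$, and let $\bX$ be the total space of the pencil. Assume that $A\not\subset V$ and that:
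\begin{itemize}
\item[(C1)] $H_j(X_c,X_c\cap A)=0$ for $j\le k$;
\item[(C2)] $H_j(X_c,X^*_a)=0$ for $j\le k$ and all atypical values $a$;
\item[(C3)] $H_j(\bX,\bX\m\alpha)=0$ for $j\le k+2$, at all singular points $\alpha\in\bX$ of the pencil.
\end{itemize}
Then $H_j(X,X_c)=0$ for $j\le k+1$, and $K_{k+1}$ is generated by the images of the variation maps $\var_a\colon H_{k+1}(X_c,X_a^*)\to H_{k+1}(X_c)$.

The restriction to isolated singularities is attributed in \cite{Ti} to the lack of local variation maps at non-isolated ones. Singularities in the axis cause a further difficulty. They make $\bX$ singular even when $X$ is not, so that (C3) may fail in the critical degree $k+1=n-1$. The conclusion may then fail as well, already for a pencil of quadrics in $\bP^3$ (Example \ref{ex:quad}).

In \S\ref{s:var} we define, for any pencil, variation maps with a larger source:
\[ \Var_a\colon H_q\bigl(X_c,\,X_a^*\cup(X\cap A)\bigr)\to H_q(X_c). \]
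The relative cycles may now end on the whole axis, including its singular points. Our main Theorem \ref{t:main} contains Tib\u ar's. It allows arbitrary singularities, and its description of the kernel does not use (C2). It uses (C1) in one degree only, and (C3) may be replaced by a condition on $X$ and $X_c$ which does not involve $\bX$. Theorem \ref{t:seq} computes the quotient of $K_q$ by the images of the variation maps, in all degrees and with no hypothesis.

In \S\ref{s:trans} we take $X$ quasi-projective, a transversal ample section $X_c$, and {\em any} pencil through it. Near $V$ we replace the axis by a small neighbourhood. Let $\Sigma\subset Y$ be the singular locus of the pencil, and suppose that $X$ has rectified homological depth $\ge n$. We prove the following in degree $n-1$, without assuming any of (C1), (C2), (C3).
\begin{itemize}
\item The variation maps generate exactly the classes of those cycles of $X_c\m\Sigma$ which bound in $X\m\Sigma$ (Theorem \ref{t:exact}).
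\item If $X$ is nonsingular of dimension $n$, they generate $K_{n-1}$ whenever
\[ s+e\le n-2. \]
Here $s=\dim(\Sigma\cap X)$, and $e$ is the dimension of the locus where the section is not transversal to the closure of $\Sigma\cap X$ (Theorem \ref{t:smooth}). This covers every pencil through $X_c$ whose singularities inside $X$ are isolated.
\item If $\Sigma$ is finite, the quotient of $K_{n-1}$ by their images is given by a formula in the local homology of $X$ and $X_c$ (Theorem \ref{t:finite}).
\end{itemize}
One would like to remove the bound on $s+e$, but this is impossible. In \S\ref{s:ex} we give counterexamples for all $n\ge2$ and all $0\le e\le s$ with $s+e=n-1$.

The decomposition of the base and the use of the Wang isomorphism follow \cite{Mi,La,Ti}. Variation relative to a generic axis is Ch\'eniot's idea \cite{Ch}. Other variation maps beyond the isolated case occur in \cite{De,Si} and, for singularities at infinity of polynomials, in \cite{NN} and \cite[\S5]{Ti}. Replacing a nongeneric section by a neighbourhood is a device from \cite{HL-lef,GM}. Our vanishing statements rest on Artin's theorem for perverse sheaves \cite{BBD,KS}.

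\section{Pencils and variation relative to the axis}\label{s:var}

Let $Y$ be a compact complex analytic space, $V\subset Y$ a closed analytic subspace, and $X:=Y\m V$.

\subsection{Coefficients}\label{ss:coeff}
The principal case is integral homology, but \S\ref{s:trans} requires more general coefficients. We fix a bounded complex $F$ of sheaves of abelian groups on $X$, constructible with respect to an analytic stratification of $(Y,V)$, with finitely generated stalk cohomology. For a pair $Q\subset P$ of spaces over $X$ we pull $F$ back and put
\[ H_q(P,Q):=H^{-q}R\mathrm{Hom}_\bZ\bigl(\RG(P,Q;F),\bZ\bigr). \]
For $F=\bZ_X$ and the subanalytic pairs used below, this is ordinary integral homology, since all the groups are finitely generated. We call an inclusion an {\em equivalence} if it induces an isomorphism on $\RG(-;F)$, and hence on homology. Besides the usual exact sequences, we use two properties.

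\smallskip\noindent
{\em Excision.} A proper map of closed pairs $(P,Q)\to(P',Q')$ which sends $P\m Q$ homeomorphically onto $P'\m Q'$ induces an isomorphism. A partition of $P\m Q$ into open subsets splits $H_*(P,Q)$ into a direct sum. Both facts follow from $\RG(P,Q;F)=\RG(P;F_{P\m Q})$, where $F_Z$ denotes the restriction to $Z$ extended by zero.

\smallskip\noindent
{\em Homotopy invariance.} Let $P\simeq P_0\times I$, where $I$ is a product of intervals and the cohomology sheaves of $F$ are constant on each $\{x\}\times I$. Then each $P_0\times\{t\}\subset P$ is an equivalence \cite[\S2.7]{KS}. This applies to all stratified trivializations.

\subsection{Pencils with arbitrary singularities}\label{ss:pencils}
A {\em pencil} is given by two sections $f,g$ of a holomorphic line bundle $\cL$ on $Y$. Its members are $Y_t=\{f=tg\}$ and $X_t=X\cap Y_t$ for $t\in\bP^1$, and its axis is $A=\{f=g=0\}$. We put
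\[ \bY:=\{(y,t)\in Y\times\bP^1\mid y\in Y_t\},\qquad \bX:=\bY\cap(X\times\bP^1), \]
with projections $\sigma\colon\bY\to Y$ and $p\colon\bY\to\bP^1$. Let $A':=A\cap X$ and $E:=A'\times\bP^1$. The proper map $\sigma\colon\bX\to X$ identifies $\bX\m E$ with $X\m A'$. For $P\subset\bY$ and a subset of $\bP^1$, or more generally a map $M\to\bP^1$, we write $P_M$ for the fibre product. We identify $\bX_t$ with $X_t$.

\begin{definition}\label{d:sing}
A {\em singular set} of the pencil is a closed analytic subset $S\subset\bY$, lying in finitely many fibres of $p$, with the following property. The space $\bY\m S$ has a finite Whitney stratification by analytically constructible subsets of $\bY$, adapted to $\bX$ and to $\sigma^*F$, such that $p$ is a submersion on every stratum.
\end{definition}

Every pencil has a singular set: one may take the stratified critical locus $\mathrm{Sing}_{\mathcal S}\,p$ of an adapted Whitney stratification $\mathcal S$ of $\bY$, as in \cite{Ti}. We fix $S$ and make no assumption on its dimension. Write $\Lambda:=p(S)=\{a_i\}_i$,
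\[ S_i:=S\cap p^{-1}(a_i)=\Sigma_i\times\{a_i\},\qquad \Sigma:=\textstyle\bigcup_i\Sigma_i\subset Y, \]
and fix $c\in\bP^1\m\Lambda$.

The sets $\Sigma_i$ are compact, so a tube around the whole of $\Sigma_i$ can take the place of the Milnor balls. Let $\rho_i\ge0$ be a real analytic function near $\Sigma_i$ with zero set $\Sigma_i$, for instance a sum of squares of equations given by Cartan's Theorem A. Put $T_i:=\{\rho_i<\varepsilon\}\subset Y$ and $T:=\bigcup_iT_i$. By the subanalytic Sard and triviality theorems \cite{DM}, for small $\varepsilon>0$ we have:
\begin{itemize}
\item[(T1)] the levels $\{\rho_i=\eta\}$, $0<\eta\le\varepsilon$, are transversal to the strata of $Y_{a_i}\m\Sigma_i$;
\item[(T2)] for $Z=X$, $X_c$ or $A'$, the inclusions $Z\m T_i\subset Z\m\Sigma_i$ and $Z\m T\subset Z\m\Sigma$ are equivalences.
\end{itemize}
Next choose disjoint closed discs $D_i\not\ni c$ centred at $a_i$, so small that $p$ is a stratified submersion on $\{\rho_i=\varepsilon\}$ over $D_i$. Choose $c_i\in\partial D_i$ and put
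\[ U_i:=\bX\cap(T_i\times\Int D_i),\qquad \Omega_i:=U_i\m E,\qquad \Omega:=\textstyle\bigcup_i\Omega_i. \]
We also regard the $\Omega_i$ as disjoint open subsets of $X\m X_c$.

\begin{lemma}\label{l:tube}
The inclusion $\bX\m U_i\subset\bX\m S_i$ is an equivalence.
\end{lemma}
\begin{proof}
Write $U_i=U(\varepsilon,\delta)$, where $\delta$ is the radius of $D_i$, and let $\delta'<\delta$. Over the annulus between the two radii, the pair $(\{\rho_i\le\varepsilon\},\{\rho_i=\varepsilon\})$ is a product in the radial direction, by Thom's isotopy lemma. Hence $\bX\m U(\varepsilon,\delta)\subset\bX\m U(\varepsilon,\delta')$ is an equivalence.

Given $\varepsilon'<\varepsilon$, condition (T1) shows that for small $\delta'$ the map $(\rho_i,p)$ is a proper stratified submersion over the product of $[\varepsilon',\varepsilon]$ with the closed disc of radius $\delta'$. It is trivial there, so $\bX\m U(\varepsilon,\delta')\subset\bX\m U(\varepsilon',\delta')$ is an equivalence too. Repeating these two steps, we obtain an increasing sequence of equivalent closed subsets whose interiors exhaust $\bX\m S_i$. The claim follows by passing to the limit.
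\end{proof}

\subsection{Variation maps}\label{ss:var}
We say that a closed subset $P\subset\bX$ is {\em locally constant over} $M\subset\bP^1$ if $P_t\subset P_I$ is an equivalence for every map $I\to M$ from a closed cube and every $t\in I$. Put
\[ R_i^0:=\bX_{D_i}\m(T_i\times D_i),\qquad R_i:=R_i^0\cup E_{D_i}. \]
By the isotopy lemma, $\bX$ is locally constant over $\bP^1\m\Lambda$, and $R_i^0$ is locally constant over $D_i$. The products $E$ and $R_i^0\cap E=(A'\m T_i)\times D_i$ are locally constant over $\bP^1$ and $D_i$ respectively. By the Mayer--Vietoris sequence, {\em $R_i$ is locally constant over $D_i$}, although it may meet $S$.

As in \cite{Ti}, we denote by $X^*_{a_i}$ the fibre $X_{c_i}\m T_i$ of $R^0_i$. It is homotopy equivalent to $X_{a_i}\m\Sigma_i$. The fibre of $R_i$ over $c_i$ is $X^*_{a_i}\cup A'$.

\begin{lemma}\label{l:cube}
Let $Q\subset P$ be locally constant over $M$, and let $I\to M$ be a map from a cube of dimension $d$. Then $H_{q+d}(P_I,P_{\partial I}\cup Q_I)\simeq H_q(P_t,Q_t)$ for $t\in I$.
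\end{lemma}
\begin{proof}
Let $I_0$ be a face of codimension one, and let $J$ be the closure of $\partial I\m I_0$. Since $J$ is homeomorphic to a cube, $P_J\subset P_I$ and $Q_J\subset Q_I$ are equivalences. Thus $H_*(P_I,P_J\cup Q_I)=0$. The sequence of a triple and excision give
\[ H_{q+d}(P_I,P_{\partial I}\cup Q_I)\simeq H_{q+d-1}(P_{I_0},P_{\partial I_0}\cup Q_{I_0}), \]
and we conclude by induction on $d$.
\end{proof}

Let $Q$ be $R_i$ or $R_i^0$. Apply the lemma to $Q\subset\bX$ and to the positive loop $[0,1]\to\partial D_i$ based at $c_i$. By excision, and because $X_{c_i}\subset X_{c_i}\cup Q$ is an equivalence, we obtain a Wang isomorphism
\begin{equation}\label{eq:wang}
\begin{split}
w\colon H_q(X_{c_i},Q_{c_i})&\simeq H_{q+1}(\bX_{\partial D_i}\cup Q,\,X_{c_i}\cup Q)\\
&\simeq H_{q+1}(\bX_{\partial D_i}\cup Q,\,X_{c_i}).
\end{split}
\end{equation}
Note that $\bX_{\partial D_i}\cup R_i=\bX_{D_i}\m\Omega_i$ and $\bX_{\partial D_i}\cup R^0_i=\bX_{D_i}\m U_i$.

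\begin{definition}\label{d:var}
The composites of $w$ with the boundary map, for $Q=R_i$ and $Q=R_i^0$ respectively, are the {\em variation maps}
\begin{align*}
\Var_i&\colon H_q(X_{c_i},X^*_{a_i}\cup A')\to H_q(X_{c_i}),\\
\var_i&\colon H_q(X_{c_i},X^*_{a_i})\to H_q(X_{c_i}).
\end{align*}
\end{definition}

By naturality, $\var_i$ factors through $\Var_i$.

\begin{note}\label{n:geom}
Let $F=\bZ_X$. With the appropriate sign convention, $w[z]$ is the chain swept out by $z$ over $\partial D_i$. The variation of $z$ is the boundary of this chain, brought back to $X_{c_i}$ along $Q$.

Suppose that $Q$ has a trivialization over $D_i$ whose transport along $\partial D_i$ extends to the whole fibre. The resulting geometric monodromy $\mu$ is the identity on $Q_{c_i}$. The retraction of $Q$ onto $Q_{c_i}$ collapses the trace of $\partial z$, so the variation is given by the usual formula $[z]\mapsto[\mu z-z]$. For $Q=R_i^0$ such a $\mu$ always exists, by the isotopy lemma. Hence $\var_i$ is the map of \cite{Ti} when $S$ is finite.

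For $Q=R_i$ such a $\mu$ exists, for instance, if $X=Y$ and the divisor $X_c$ are nonsingular and $S$ is the set of singular points of the members. Indeed, choose on $\bY\m S$ a smooth real-linear right inverse $\kappa$ of $d_y(f-tg)$, tangent to $\{\rho_i=\varepsilon\}$ over $D_i$. The lift $(\kappa(\xi g),\xi)$ of a vector $\xi$ of the base is tangent to $\bY$ and horizontal along $E$, and the usual construction applies.
\end{note}

\section{The Main Theorem}\label{s:main}

Join $c$ to the points $c_i$ by simple piecewise analytic paths $\gamma_i$, which meet one another only at $c$ and meet the discs only at their end points. We identify $H_q(X_{c_i})$ with $H_q(X_c)$ along $\gamma_i$. Define $K_q$ by \eqref{eq:K} and put
\[ \cV_q:=\sum_i\im\Var_i\subset H_q(X_c),\qquad L_q(\Sigma_i):=H_q\bigl(X,\,X_c\cup(X\m T_i)\bigr). \]
By (T2) and excision, there is an exact sequence
\begin{equation}\label{eq:L}
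H_{q+1}(X,X\m\Sigma_i)\to L_{q+1}(\Sigma_i)\to H_q(X_c,X_c\m\Sigma_i)\to H_q(X,X\m\Sigma_i).
\end{equation}

\begin{theorem}\label{t:main}
Consider any pencil on $X=Y\m V$, and an integer $q\ge0$ such that

\smallskip\noindent
{\bf (H1)}\quad $H_{q-1}(X_c,A')=0$.

\smallskip\noindent
{\rm (a)} The group $\cV_q$ is contained in $K_q$, and it contains the image in $H_q(X_c)$ of $\ker\bigl(H_q(X_c\m\Sigma)\to H_q(X\m\Sigma)\bigr)$.

\smallskip\noindent
{\rm (b)} Suppose that each index $i$ satisfies at least one of the conditions

\smallskip\noindent
{\bf (H2)}\quad $H_{q+1}(\bX,\bX\m S_i)=0$,

\noindent
{\bf (H2$'$)}\quad $L_{q+1}(\Sigma_i)=0$.

\smallskip\noindent
Then the kernel $K_q$ is generated by the images of the maps $\Var_i$. For the indices which satisfy {\rm (H2)}, one may use $\var_i$ instead of $\Var_i$.
\end{theorem}

\begin{note}\label{n:compare}
If $S$ is finite and $q=k+1$, then (C1) implies (H1) and (C3) implies (H2). So (b) contains the description of the kernel in \cite[Theorem 3.2]{Ti}. The other assertion of that theorem is contained in Proposition \ref{p:conn} below. Under (H2), our argument is Tib\u ar's, with tubes in place of balls.

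Condition (H2$'$) is of a different nature. By \eqref{eq:L}, it holds as soon as
\[ H_{q+1}(X,X\m\Sigma_i)=0\quad\text{and}\quad H_q(X_c,X_c\m\Sigma_i)=0. \]
If $F=\bZ_X$ and $X$, $X_c$ are manifolds of dimensions $n$, $n-1$, this is true for $q\le 2(n-\dim(\Sigma\cap X))-3$, however singular $\bX$ may be.

Condition (H1) cannot be omitted. A pencil of hyperplanes through the origin on $X=\bC^{n}\m\{0\}$, $n\ge2$, has $S=\emptyset$ and $K_{2n-3}=\bZ$.
\end{note}

The next result gives the exact obstruction to the equality $\cV_q=K_q$. Put
\begin{align*}
\cP_q&:=\bigoplus_iH_q(X_{c_i},X^*_{a_i}\cup A'),\\
\cO_{q+1}&:=H_{q-1}(X_c,A')\oplus\bigoplus_iH_{q+1}(X,X\m\Omega_i).
\end{align*}

\begin{theorem}\label{t:seq}
For any pencil there is a long exact sequence
\[ \cdots\to\cP_q\xrightarrow{\ \tau\ }H_{q+1}(X,X_c)\to\cO_{q+1}\to\cP_{q-1}\to\cdots \]
with $\partial\circ\tau=\sum_i\Var_i$. Consequently $\cV_q\subset K_q$ for all $q$, and
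\[ K_q/\cV_q\simeq\frac{\ker(\cO_{q+1}\to\cP_{q-1})}{\im(H_{q+1}(X)\to\cO_{q+1})}. \]
\end{theorem}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:seq}}
Put $\Gamma_i:=\gamma_i\cup D_i$ and $\Gamma:=\{c\}\cup\bigcup_i\Gamma_i$. We use the closed subsets
\[ X_c\ \subset\ N:=X_\Gamma\m\Omega\ \subset\ X_\Gamma:=\sigma(\bX_\Gamma)\ \subset\ X. \]

\begin{lemma}\label{l:dec}
\hspace*{\fill}
\begin{itemize}
\item[(a)] $H_{q+1}(X\m\Omega,N)\simeq H_{q+1}(X,X_\Gamma)\simeq H_{q-1}(X_c,A')$.
\item[(b)] There are isomorphisms
\begin{align*}
H_*(X_\Gamma,X_c)&\simeq\textstyle\bigoplus_iH_*(\bX_{D_i},X_{c_i}),\\
H_*(N,X_c)&\simeq\textstyle\bigoplus_iH_*(\bX_{D_i}\m\Omega_i,X_{c_i}),
\end{align*}
compatible with each other and with the boundary maps to $H_*(X_c)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first isomorphism is an excision. For the second, choose a map from a square $I$ to $\bP^1\m\Lambda$ which sends $\partial I$ into $\Gamma$ and the interior homeomorphically onto the open cell $\bP^1\m\Gamma$. The projection $(\bX_I,\bX_{\partial I}\cup E_I)\to(X,X_\Gamma)$ is an excision, and Lemma \ref{l:cube} applies to $E\subset\bX$.

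(b) Let $Z_i$ denote $\bX_{\Gamma_i}$ in the first case and $\bX_{\Gamma_i}\m\Omega_i$ in the second. In both cases $Z_i$ contains $E_{\Gamma_i}$. The sets $Z_i\m(X_c\cup E_{\Gamma_i})$ form an open partition of $X_\Gamma\m X_c$, respectively of $N\m X_c$. So the left-hand side is $\bigoplus_iH_*(Z_i,X_c\cup E_{\Gamma_i})$. The inclusions of $X_c$ into $X_c\cup E_{\Gamma_i}$ and into $\bX_{\gamma_i}$ are equivalences. Hence
\[ H_*(Z_i,X_c\cup E_{\Gamma_i})\simeq H_*(Z_i,X_c)\simeq H_*(Z_i,\bX_{\gamma_i})\simeq H_*((Z_i)_{D_i},X_{c_i}). \]
All the maps used are induced by inclusions or by $\sigma$, which gives the compatibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seq}]
Take the sequence of the triple $(X,N,X_c)$. Lemma \ref{l:dec}(b) and \eqref{eq:wang} identify $H_{q+1}(N,X_c)$ with $\cP_q$, and its boundary map with $\sum_i\Var_i$. The set $X\m N$ is the disjoint union of the open sets $X\m X_\Gamma$ and $\Omega_i$. Thus $H_{q+1}(X,N)\simeq\cO_{q+1}$, by Lemma \ref{l:dec}(a).

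Finally, $\partial$ identifies $K_q/\cV_q$ with the quotient of $H_{q+1}(X,X_c)$ by the images of $\tau$ and of $H_{q+1}(X)$. By exactness, this is the stated group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(a) By (H1) and Lemma \ref{l:dec}(a), the map $H_{q+1}(N,X_c)\to H_{q+1}(X\m\Omega,X_c)$ is onto. Therefore
\begin{equation}\label{eq:V}
\cV_q=\partial H_{q+1}(X\m\Omega,X_c)=\ker\bigl(H_q(X_c)\to H_q(X\m\Omega)\bigr).
\end{equation}
Since $X\m T\subset X\m\Omega$, the claim follows from (T2).

(b) In the same way $H_{q+1}(X_\Gamma,X_c)\to H_{q+1}(X,X_c)$ is onto. By Lemma \ref{l:dec}(b), $K_q$ is then generated by the boundaries of classes $\xi\in H_{q+1}(\bX_{D_i},X_{c_i})$.

Suppose that $i$ satisfies (H2). By Lemma \ref{l:tube} and excision, $H_{q+1}(\bX_{D_i},\bX_{D_i}\m U_i)=0$. So $\xi$ lifts to $H_{q+1}(\bX_{D_i}\m U_i,X_{c_i})$, and $\partial\xi\in\im\var_i$ by \eqref{eq:wang}.

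Suppose that $i$ satisfies (H2$'$). The obstruction to lifting $\xi$ to $H_{q+1}(\bX_{D_i}\m\Omega_i,X_{c_i})$ is its image in
\[ H_{q+1}(\bX_{D_i},\bX_{D_i}\m\Omega_i)\simeq H_{q+1}(X,X\m\Omega_i). \]
This isomorphism is an excision, valid because $\Omega_i$ does not meet $E$. The obstruction can thus be computed in $X$, from the image of $\xi$ in $H_{q+1}(X,X_c)$. Since $\Omega_i\subset T_i\m X_c$, the relevant map factors as
\[ H_{q+1}(X,X_c)\to L_{q+1}(\Sigma_i)\to H_{q+1}(X,X\m\Omega_i), \]
and so it is zero. Hence $\xi$ lifts, and $\partial\xi\in\im\Var_i$ by \eqref{eq:wang}.
\end{proof}

\begin{proposition}\label{p:conn}
For any pencil, $H_j(X,X_c)=0$ provided that the groups $H_{j-2}(X_c,A')$, $H_{j-1}(X_{c_i},X^*_{a_i})$ and $H_j(\bX,\bX\m S_i)$ vanish for all $i$.
\end{proposition}
\begin{proof}
By \eqref{eq:wang} and Lemma \ref{l:tube}, the sequence of the triple $(\bX_{D_i},\bX_{D_i}\m U_i,X_{c_i})$ gives $H_j(\bX_{D_i},X_{c_i})=0$. Lemma \ref{l:dec} then gives $H_j(X_\Gamma,X_c)=0$ and $H_j(X,X_\Gamma)=0$.
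\end{proof}

\section{Pencils through a transversal section}\label{s:trans}

From now on $H_*$ denotes ordinary integral homology. We assume that $Y$ is projective and $\cL$ is ample, and we fix a Whitney stratification $\cW$ of the pair $(Y,V)$. A member $Y_t$ is {\em transversal} at $y\in Y_t$ if its local equation has nonzero differential at $y$ on the stratum through $y$. The only assumption on the pencil is that {\em the member $Y_c$ is everywhere transversal}.

We also fix $n\ge2$ with $\rHd X\ge n$. This means that $H_j(X,X\m x)=0$ for $j<n+\dim W$, whenever $x$ lies on a stratum $W\subset X$. It holds if $X$ is nonsingular, or a local complete intersection, of pure dimension $n$ \cite{HL}.

\subsection{The thickened axis}\label{ss:thick}
Let $S$ be the set of points $(y,t)\in\bY$ such that $Y_t$ is not transversal at $y$. It is constructible, and it is closed by Whitney's condition (a). Its image in $\bP^1$ omits $c$, hence is finite. Outside $S$, the hypersurface $\bY$ is transversal to $\cW\times\bP^1$, and $p$ is a submersion on the induced strata. So $S$ is a singular set for any $\cW$-constructible coefficients.

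The sets $\Sigma_i$ are pairwise disjoint. Indeed, at a common point of two of them all the members would be non-transversal, by linearity. We take the tubes $T_i$ disjoint, and we take them to be unions of balls in local embeddings when $\Sigma$ is finite.

We now apply \S\S\ref{s:var}--\ref{s:main} to the {\em compact} space $Y$, with coefficients
\[ F:=Rj_*\bZ_X,\qquad j\colon X\hookrightarrow Y. \]
We denote the resulting homology by $\hH_*$. In this section $E$, $U_i$, $\Omega_i$, $L_*(\Sigma_i)$, $\cP_*$ and $\cO_*$ refer to this setting.

Near a transversal member $Y_t$, the pair $(Y,V)$ is locally the product of $(Y_t,Y_t\cap V)$ with a disc. Hence $F|_{Y_t}=Rj_*\bZ_{X_t}$, and $\hH_*(P)=H_*(P\cap X)$ if $P$ is open in $Y$ or in $Y_t$. If $P\subset Y_t$ is compact and subanalytic, then $\hH_*(P)$ is the homology of the trace on $X$ of a small regular neighbourhood of $P$ in $Y_t$. We denote this trace by $X^*_{a_i}\cup A^+$ when $P=(Y_{c_i}\m T_i)\cup A$. Definition \ref{d:var} now gives maps of ordinary homology groups
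\[ \Var_i^+\colon H_q(X_{c_i},X^*_{a_i}\cup A^+)\to H_q(X_{c_i}), \]
and we put $\cV_q^+:=\sum_i\im\Var_i^+\subset K_q$. The natural maps $H_*(P\cap X)\to\hH_*(P)$, and their analogues for spaces over $Y$, show that $\Var_i$ factors through $\Var_i^+$. The two maps coincide if $V=\emptyset$.

\subsection{Statements}

\begin{theorem}\label{t:exact}
For every pencil through the transversal member $Y_c$, the group $\cV^+_{n-1}$ is the image in $H_{n-1}(X_c)$ of
\[ \ker\bigl(H_{n-1}(X_c\m\Sigma)\to H_{n-1}(X\m\Sigma)\bigr). \]
\end{theorem}

Let $\Sigma^\circ$ be the closure of $\Sigma\cap X$ in $Y$, and let $s:=\dim\Sigma^\circ$. Choose a Whitney stratification of $(\Sigma^\circ,\Sigma^\circ\cap V)$. Let $Z$ be the closed algebraic set of points of $\Sigma^\circ\cap Y_c$ at which $Y_c$ is not transversal to this stratification, and let $e:=\dim Z\le s$. We use the convention $\dim\emptyset=-1$.

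\begin{theorem}\label{t:smooth}
Let $X$ be nonsingular of pure dimension $n$. If $s+e\le n-2$, then $K_{n-1}$ is generated by the images of the maps $\Var_i^+$. In particular this holds whenever $\Sigma\cap X$ is finite.
\end{theorem}

\begin{theorem}\label{t:finite}
Let $\rHd X\ge n$ and let $\Sigma$ be finite. Then $K_{n-1}/\cV^+_{n-1}$ is isomorphic to
\[ \coker\Bigl(H_n(X)\to\bigoplus_{x\in(\Sigma\cap X)\m A}H_n(X,X\m x)\Bigr)\ \oplus\bigoplus_{x\in\Sigma\cap A'}H_{n-1}(X_c,X_c\m x). \]
\end{theorem}

\begin{note}
If the axis is transversal and $X$ contains no point stratum, as in \cite[Theorem 1.5.4]{Ha}, both summands in Theorem \ref{t:finite} vanish. The criterion of \cite[Proposition 4.2]{Ti} requires $\rHd X\ge n+1$ in degree $n-1$. Theorem \ref{t:finite} gives a necessary and sufficient condition at the critical value $\rHd X=n$.
\end{note}

\subsection{Proofs}
For a field $\Bbbk$ put $F_\Bbbk:=Rj_*\Bbbk_X=F\otimes^L\Bbbk$. By universal coefficients, the groups $\hH_*$ of a pair vanish below a given degree if its cohomology with coefficients $F_\Bbbk$ does so for every $\Bbbk$.

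Let $\pD^{\ge m}$ be the class of constructible complexes of $\Bbbk$-vector spaces whose costalks along each stratum $W$ vanish in degrees $<m+\dim W$. We use the following facts, see \cite[\S\S1.4, 2.1, 4.1]{BBD} and \cite[\S10.3]{KS}.
\begin{itemize}
\item[(P1)] The class $\pD^{\ge m}$ is preserved by direct image under Zariski open immersions, and by local cohomology along closed algebraic subsets. It is preserved by $G\mapsto G_{Y\m Y_t}$. Hence restriction to a member $Y_t$ sends $\pD^{\ge m}$ to $\pD^{\ge m-1}$.
\item[(P2)] If $G\in\pD^{\ge m}$ on a closed analytic subset $P$ of a Stein manifold, then $H_c^j(P;G)=0$ for $j<m$.
\item[(P3)] If $G\in\pD^{\ge m}$ has support of dimension $\le d$, then its cohomology sheaves vanish in degrees $<m-d$.
\end{itemize}
The depth assumption gives $\Bbbk_X\in\pD^{\ge n}$, so $F_\Bbbk|_{Y_t}\in\pD^{\ge n-1}$ by (P1). Since $Y_c\m A$ is affine, (P2) yields
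\begin{equation}\label{eq:H1}
\hH_{n-2}(Y_c,A)=0.
\end{equation}
Thus (H1) holds for $q=n-1$, whatever the singularities of the axis.

We also need the Thom isomorphism. The Thom class of $\cL$, pulled back by the equation of $Y_c$, is a morphism $\theta\colon\bZ_{Y_c}[-2]\to\bZ_Y$. For any complex $G$ on $Y$, applying $R\mathcal Hom(-,G)$ to $\theta$ gives a morphism $G\to\RG_{Y_c}G[2]$, which factors through
\begin{equation}\label{eq:thom}
G_{Y_c}\to\RG_{Y_c}G[2].
\end{equation}
The morphism \eqref{eq:thom} is an isomorphism wherever $Y_c$ is transversal to a Whitney stratification, adapted to $G$, of a closed algebraic set containing the support of $G$. Indeed, near such a point the local equation of $Y_c$ is the projection of a stratified product onto a disc. The morphism $G\to\RG_{Y_c}G[2]$ commutes with local cohomology functors and is compatible with pull-backs. The same construction applies to the hypersurface $\bY\subset Y\times\bP^1$.

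\begin{lemma}\label{l:loc}
The natural map $L_*(\Sigma_i)\to\hH_*(Y,Y\m\Omega_i)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $G:=(\sigma^*F)_{\bY\m(E\cup\bY_c)}$, so that $R\sigma_*G=F_{Y\m Y_c}$. Our map is dual to the right vertical arrow of the commutative square
\[
\begin{array}{ccl}
\RG_{S_i}(\bY;G)&\longrightarrow&\RG(\bY;G_{U_i})=\RG(Y;F_{\Omega_i})\\[2pt]
\downarrow&&\qquad\downarrow\\[2pt]
\RG_{\sigma^{-1}\Sigma_i}(\bY;G)&\longrightarrow&\RG(\bY;G_{\sigma^{-1}T_i})=\RG(Y;F_{T_i\m Y_c}).
\end{array}
\]
The lower left term is $\RG_{\Sigma_i}(Y;F_{Y\m Y_c})$. So the lower arrow is an isomorphism, by (T2) for $Y$ and $Y_c$.

For the upper arrow, note that over $D_i$ there is a triangle $G\to\sigma^*F\to(\sigma^*F)_E$. The corresponding arrow for $\sigma^*F$ is an isomorphism by Lemma \ref{l:tube}. For $(\sigma^*F)_E$ it is an isomorphism by (T2) for $A$, since $U_i\cap E=(A\cap T_i)\times\Int D_i$. Hence the upper arrow is an isomorphism.

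Put $B:=\Sigma_i\cap A$ and $C:=\bP^1\m\{a_i\}\simeq\bC$. Then $\sigma^{-1}\Sigma_i\m S_i=B\times C$, and the cone of the left arrow is $\RG_{B\times C}(\bY_C;G)$. By the definition of $G$, this cone vanishes if the restriction
\begin{equation}\label{eq:res}
\RG_{B\times C}(P;F)\to\RG_B(P_c;F)
\end{equation}
is an isomorphism for $P=A\times C$ and for $P=\bY_C$. Here $F$ is pulled back from $Y$.

For $P=A\times C$, and also for $P=Y\times C$, the map \eqref{eq:res} is an isomorphism by homotopy invariance. Since the sets $\Sigma_j$ are disjoint, $B\times C$ does not meet $S$. So $\bY$ is transversal to $\cW\times\bP^1$ along $B\times C$. The Thom isomorphisms for $\bY_C\subset Y\times C$ and $Y_c\subset Y$ then identify \eqref{eq:res} for $\bY_C$ with \eqref{eq:res} for $Y\times C$, shifted by $2$. Thus the left arrow is an isomorphism, and so is the right one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
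By \eqref{eq:H1} and \eqref{eq:V}, we have $\cV^+_{n-1}=\partial\hH_n(Y\m\Omega,Y_c)$. The tubes being disjoint, Lemma \ref{l:loc} shows that the inclusion $Y_c\cup(Y\m T)\subset Y\m\Omega$ induces an isomorphism on $\hH_*$. By excision and (T2),
\[ \hH_n(Y\m\Omega,Y_c)\simeq\hH_n(Y\m T,Y_c\m T)\simeq H_n(X\m\Sigma,X_c\m\Sigma). \]
These isomorphisms are compatible with the boundary maps to $H_{n-1}(X_c)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
By Theorem \ref{t:main}(b) and \eqref{eq:H1}, it suffices to show that $L_n(\Sigma_i)=0$ for all $i$. Consider the complexes of sheaves
\[ G:=\RG_\Sigma F_\Bbbk,\qquad G':=\RG_\Sigma\bigl((F_\Bbbk)_{Y\m Y_c}\bigr). \]
The hypothesis says that $n<2n-s-e-1$. So by (T2) and universal coefficients it is enough to prove, for every field $\Bbbk$, that
\begin{equation}\label{eq:van}
H^j(Y;G')=0\quad\text{for } j<2n-s-e-1.
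\end{equation}

Since $X$ is a manifold, $G$ is the direct image of the dualizing complex of $\Sigma\cap X$, shifted by $-2n$. Hence $G$ is supported on $\Sigma^\circ$ and is constructible for the chosen stratification. Its costalks on $\Sigma\cap X$ lie in degree $2n$. Thus $G\in\pD^{\ge m}$ with $m:=2n-s$, by (P1).

The morphism \eqref{eq:thom} is an isomorphism for $F_\Bbbk$. Applying $\RG_\Sigma$ to the triangle $(F_\Bbbk)_{Y\m Y_c}\to F_\Bbbk\to\RG_{Y_c}F_\Bbbk[2]$, we get a triangle
\[ G'\to G\to\RG_{Y_c}G[2], \]
whose second arrow is the Thom morphism of $G$. It shows that $G'\in\pD^{\ge m-1}$, that $G'$ agrees with $G$ outside $Y_c$, and that $G'_{Y_c}$ is supported on $Z$.

Now consider the triangle $G_{Y\m Y_c}\to G'\to G'_{Y_c}$. Its first term is in $\pD^{\ge m}$ by (P1), so $G'_{Y_c}\in\pD^{\ge m-1}$. By (P3), $H^j(Y;G'_{Y_c})=0$ for $j<m-1-e$. Since $Y\m Y_c$ is affine, (P2) gives $H^j(Y;G_{Y\m Y_c})=0$ for $j<m$. As $e\ge-1$, this proves \eqref{eq:van}.
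\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
The set $(Y_{c_i}\cap T_i)\m A$ is closed and analytic in a disjoint union of balls with hypersurfaces removed, which is a Stein manifold. So $\cP_{n-2}=0$, by (P2). Theorem \ref{t:seq}, together with \eqref{eq:H1} and Lemma \ref{l:loc}, gives
\[ K_{n-1}/\cV^+_{n-1}\simeq\coker\Bigl(H_n(X)\to\bigoplus_{x\in\Sigma}L_n(x)\Bigr), \]
where $L_n(x)$ is the summand of $L_n(\Sigma_i)$ coming from the ball around $x$. We compute it by \eqref{eq:L}.

If $x\in V$, the costalks of $Rj_*\bZ_X$ and $Rj_*\bZ_{X_c}$ at $x$ vanish, so $L_n(x)=0$. If $x\in X\m A$, then $x\notin X_c$ and $L_n(x)=H_n(X,X\m x)$.

If $x\in A'$, then $x$ lies on the transversal member $Y_c$, hence on a stratum of positive dimension. Therefore $H_j(X,X\m x)=0$ for $j\le n$, and $L_n(x)\simeq H_{n-1}(X_c,X_c\m x)$. The map $H_n(X)\to L_n(x)$ is zero, since it factors through $H_n(X,X\m x)$.
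\end{proof}

On a projective manifold, the same argument also treats pencils all of whose members are singular.

\begin{proposition}\label{p:nontrans}
Let $X=Y$ be a projective manifold of dimension $n\ge2$. For any pencil of ample divisors with finite singular set, with or without a transversal member, $K_{n-1}/\cV_{n-1}\simeq\bigoplus_iH^n(\Omega_i;\bZ)$, the tubes being unions of balls.
\end{proposition}
\begin{proof}
The proofs of \eqref{eq:H1} and of $\cP_{n-2}=0$ did not use transversality. The map $H_n(X)\to H_n(X,X\m\Omega_i)$ factors through $H_n(X,X\m T_i)=0$. Now apply Theorem \ref{t:seq} and the Poincar\'e duality $H_n(X,X\m\Omega_i)\simeq H^n(\Omega_i;\bZ)$.
\end{proof}

\section{Sharpness and examples}\label{s:ex}

\subsection{The bound on the singular locus}

\begin{proposition}\label{p:sharp}
Let $n\ge2$ and $0\le e\le s$, with $s+e=n-1$. There is a pencil of quadrics on $X=\bP^n$ or $X=\bC^n$, with a transversal member and with these invariants $s$ and $e$, such that $K_{n-1}\simeq\bZ$ and $\cV^+_{n-1}=0$.
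\end{proposition}
\begin{proof}
Put $l:=\lfloor(n+1)/2\rfloor$ and $r:=e+1$, so that $1\le r\le l$. Let $Y=\bP^n$. For odd $n$, take coordinates $x_1,\dots,x_l,y_1,\dots,y_l$, and put $V=\emptyset$ and $g=\sum_jx_jy_j$. For even $n$, add a coordinate $z$, and put $V=\{z=0\}$ and $g=\sum_jx_jy_j-z^2$. In both cases let
\[ f=x_1^2+\dots+x_r^2,\qquad Y_c=\{g=0\}. \]
The substitution $y_j\mapsto y_j-x_j/t$, for $j\le r$, shows that all members with $t\ne0$ are transversal. Thus $\Sigma=\{x_1=\dots=x_r=0\}$, which has dimension $n-r=s$. Stratify $\Sigma$ by $\Sigma\cap V$ and its complement. Then $Z$ is the linear space on which all coordinates except $y_1,\dots,y_r$ vanish, and it has dimension $r-1=e$.

For odd $n$, the space $X_c$ is a nonsingular projective quadric of even dimension $n-1$. For even $n$, it is an affine quadric homotopy equivalent to $S^{n-1}$. In both cases $K_{n-1}\simeq\bZ$.

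The coordinates $x_1,\dots,x_r$ map $X\m\Sigma$ to $\bP^{r-1}$ for odd $n$, and to $\bC^r\m\{0\}$ for even $n$. This map is a locally trivial fibration whose fibres are affine spaces. So is its restriction to $X_c\m\Sigma$, because the equation $g=0$ can be solved for $y_j$ where $x_j\ne0$. Hence $X_c\m\Sigma\subset X\m\Sigma$ is a homotopy equivalence, and $\cV^+_{n-1}=0$ by Theorem \ref{t:exact}.
\end{proof}

The bound in Theorem \ref{t:smooth} is therefore optimal, even with rational coefficients.

\subsection{The role of the axis}
The first two examples show that both enlargements, from $\var_i$ to $\Var_i$ and from $\Var_i$ to $\Var_i^+$, are needed. The third shows that Theorem \ref{t:smooth} needs a transversal member.

\begin{example}\label{ex:quad}
On $X=\bP^3$ take $f=x_0x_2-x_1^2$ and $g=x_1x_3-x_2^2$. These two cones are the only singular members. The set $\Sigma$ consists of their vertices, which lie on the line $\ell=\{x_1=x_2=0\}\subset A$. For $k=1$, conditions (C1) and (C2) hold. Since $\bX$ is a three-dimensional hypersurface, its local homology vanishes in degrees $\le2$, which is one degree short of (C3).

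The group $K_2$ is generated by $\ell-\ell'$, where $\ell'$ is a line of the other ruling of $X_c$, and $(\ell-\ell')\cdot\ell=-1$. A cycle in the image of $\var_i$ bounds in the manifold $\bX\m S$. The closed submanifold $(\ell\times\bP^1)\m S$ meets $X_c$ transversally along $\ell$, so such a cycle has intersection number $0$ with $\ell$. Hence all the maps $\var_i$ vanish in degree $2$. By Theorem \ref{t:smooth}, the images of the maps $\Var_i$ generate $K_2\simeq\bZ$.
\end{example}

\begin{example}
On $X=\bC^2\subset\bP^2$ take the conics $xy-z^2=txz$, with $V=\{z=0\}$. Here $\Lambda=\{\infty\}$, $\Sigma=V$ and $A'=\emptyset$. We have $X_c\simeq\bC^*$, so $K_1=\bZ$. The family is trivial over $\bC$, so the monodromy acts trivially on $H_1(X_c)$. Since $X^*_\infty$ is contractible, $H_1(X_c)$ maps onto $H_1(X_c,X^*_\infty)$. Therefore $\cV_1=0$, whereas $\cV_1^+=K_1$ by Theorem \ref{t:smooth}.
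\end{example}

\begin{example}
On $X=\bP^2$ take the cubics $x^3+y^3=txyz$. The general member is rational with one node, at $o=[0:0:1]$, so $K_1=\bZ$. A singular set is formed by the point $(o,0)$ and the two vertices of the triangle $X_\infty$ other than $o$. As strata we take the sections $\{x\}\times\bP^1$ for $x\in A$, and their complement, with $S$ removed. Condition (H1) holds for $q=1$.

The axis is finite, so the stratified trivializations fix it. By Note \ref{n:geom}, $\Var_i[z]=[\mu z-z]$ for a homeomorphism $\mu$ which is the identity on $X^*_{a_i}\cup A$. The tangent lines at the node do not depend on $t$, so $\mu$ preserves each branch. It lifts to the normalization $\bP^1$ of $X_{c_i}$, and the lift is the identity over $X^*_{a_i}\cup A$. Relative classes lift too, because $o\in A$. Thus $\Var_i$ factors through $H_1(\bP^1)=0$, and $\cV_1=0$.
\end{example}

\begin{thebibliography}{BBD}

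\bibitem[AF]{AF} A. Andreotti, T. Frankel, {\em The second Lefschetz theorem on hyperplane sections}, in: Global Analysis, Papers in Honor of K. Kodaira, Princeton Univ. Press, 1969, 1--20.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Ch]{Ch} D. Ch\'eniot, {\em Vanishing cycles in a pencil of hyperplane sections of a non-singular quasi-projective variety}, Proc. London Math. Soc. (3) 72 (1996), 515--544.

\bibitem[De]{De} P. Deligne, {\em Le formalisme des cycles \'evanescents}, SGA 7 II, Expos\'e XIII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[DM]{DM} L. van den Dries, C. Miller, {\em Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, {\em Stratified Morse Theory}, Springer, 1988.

\bibitem[Ha]{Ha} H.A. Hamm, {\em Semi-local Zariski-van Kampen theorems}, arXiv:2611.32880.

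\bibitem[HL1]{HL-lef} H.A. Hamm, L\^e D.T., {\em Lefschetz theorems on quasi-projective varieties}, Bull. Soc. Math. France 113 (1985), 123--142.

\bibitem[HL2]{HL} H.A. Hamm, L\^e D.T., {\em Rectified homotopical depth and Grothendieck conjectures}, in: The Grothendieck Festschrift II, Birkh\"auser, 1990, 311--351.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on Manifolds}, Springer, 1990.

\bibitem[La]{La} K. Lamotke, {\em The topology of complex projective varieties after S. Lefschetz}, Topology 20 (1981), 15--51.

\bibitem[Mi]{Mi} J. Milnor, {\em Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem[NN]{NN} W.D. Neumann, P. Norbury, {\em Unfolding polynomial maps at infinity}, Math. Ann. 318 (2000), 149--180.

\bibitem[Si]{Si} D. Siersma, {\em Variation mappings on singularities with a $1$-dimensional critical locus}, Topology 30 (1991), 445--469.

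\bibitem[Ti1]{Ti} M. Tib\u ar, {\em Vanishing cycles of pencils of hypersurfaces}, Topology 43 (2004), 619--633; arXiv:math/0204094.

\bibitem[Ti2]{Ti-book} M. Tib\u ar, {\em Polynomials and Vanishing Cycles}, Cambridge Tracts in Math. 170, Cambridge Univ. Press, 2007.

\end{thebibliography}

\end{document}
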